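\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=1.9cm,right=1.9cm,top=2cm,bottom=2cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bV}{\mathbf V}
\newcommand{\bU}{\mathbf U}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bS}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Compressible flows driven by sliding walls]{Time-periodic weak solutions for a compressible Newtonian fluid driven by sliding walls}
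\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A viscous fluid with the isentropic pressure $a\rho^\gamma$ fills a container whose walls slide along themselves with a prescribed time-periodic velocity. We prove that a time-periodic weak solution exists for every wall speed, period and mass, provided $\gamma>1$ in two dimensions and $\gamma>3$ in three. For time-independent data the solution is steady. If $\gamma$ exceeds the dimension, every weak solution enters a bounded absorbing set. For general large wall velocities such results were known for hard-sphere pressures, which bound the density a-priori. We replace that bound by a solenoidal extension of the wall velocity that depends on the solution. It is supported in a layer whose thickness varies in space and time according to the local dissipation.
\end{abstract}

\maketitle

\section{Introduction}

Many flows are driven by their boundary. Examples are the flow between rotating cylinders or spheres, the gas film in a bearing, and a cavity with an oscillating lid. The moving wall supplies energy and the viscosity removes it. One expects the two effects to balance however fast the wall moves, and a periodic motion of the wall to admit a periodic response. For incompressible fluids this is classical. For the isentropic Navier--Stokes system it has, to our knowledge, remained open. The obstacle is that the work of the wall contains a term of the size of the kinetic energy, and the classical way of absorbing this term needs a bounded density.

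This article solves the problem in two dimensions for all $\gamma>1$, and in three dimensions for $\gamma>3$ (Theorem~\ref{thm:main}). The main step is an estimate showing that the work of the wall grows sublinearly with the energy.

\subsection{State of the art}
Weak solutions of the Cauchy problem were constructed by Lions \cite{L} and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. See \cite{CJN} for inhomogeneous boundary data, and \cite{HPZ} for a recent extension of the range of $\gamma$ on the torus.

When the walls are at rest and the flow is driven by a body force, much is known. Time-periodic weak solutions were obtained in \cite{FMPS,FMNP}, bounded absorbing sets in \cite{FP}, and steady solutions in \cite{L,JZ,PW}. In that setting the power of the force is at most a multiple of the square root of the energy.

The closest results for flows driven by the boundary are the following. Feireisl and Novotn\'y \cite{FN} construct steady solutions. B\v rezina, Feireisl and Novotn\'y \cite{BFN} prove the existence of an absorbing set. Abbatiello and Feireisl \cite{AF} construct time-periodic solutions. These works allow inflow and outflow, which we do not. However, they assume a hard-sphere pressure, which blows up at a finite density. The resulting bound on $\rho$ makes the extension of Hopf \cite{H} available, as in the incompressible theory \cite{DC,MW}. We know of no corresponding large-data result for the pressure $a\rho^\gamma$, for any $\gamma$, that covers general tangential wall velocities.

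Our approach has parallels with the work of M\^indril\u a and Schwarzacher \cite{MS} on a fluid interacting with an undamped plate; see \cite{KMNT,M} for later developments. They observe that if the energy does not drop over a period, then the dissipation is controlled. They recover the undamped part of the energy by a second test function, a solenoidal extension built from the solution itself. Periodicity then follows from Schaefer's theorem at the Galerkin level. We follow them in this last step. In the present problem the undamped variable is the density, and a solution-dependent solenoidal extension is used to estimate the work of the wall.

Three further ideas are borrowed. The pressure is recovered by Lions' multiplier \cite{L}, in the spirit of \cite{FP}. Test fields normal to the wall are familiar from the steady theory \cite{JZ,PW}. A Calder\'on--Zygmund partition of the boundary according to the dissipation was used by Vasseur and Yang \cite{VY} for the incompressible inviscid limit.

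\subsection{The domain and the wall velocity}
Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be a bounded domain of class $C^4$. Its boundary need not be connected. We write $d(x)$ for the distance to $\partial\Omega$ and $\pi(x)$ for the nearest boundary point. Fix $d_0\le1$ such that both maps are $C^3$ on $\{d\le d_0\}$, and put $r_0=d_0/8$. Let $\zeta$ be a smooth function of $d$ that equals $1$ for $d\le d_0/2$ and is supported in $\{d<d_0\}$.

The wall velocity $\bu_B:\R\times\partial\Omega\to\R^N$ is $C^2$ with bounded derivatives up to order two. It is \emph{tangential}: $\bu_B\cdot\mathbf n=0$. With $\mathbf b(t,x)=\bu_B(t,\pi x)$ we set
\[
\Psi_{ij}=d\,(b_i\partial_jd-b_j\partial_id),\qquad (\dv\Psi)_i=\sum_j\partial_j\Psi_{ij}.
\]
The matrix $\Psi$ is antisymmetric and $|\Psi|\le Cd$. Hence, for any cut-off $G$ equal to $1$ near $\partial\Omega$, the field $\dv(G\Psi)$ is solenoidal and equals $\bu_B$ on $\partial\Omega$. Our reference extension is
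\[
\bV=\dv(\zeta\Psi),\qquad\text{and we always write}\quad \bv=\bu-\bV .
\]

\subsection{The system}
The density $\rho$ and the velocity $\bu$ satisfy
\begin{equation}\label{eq:NS}
\begin{cases}
\partial_t\rho+\dv(\rho\bu)=0&\text{in }\Omega,\\
\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla(a\rho^\gamma)=\dv\bS(\nabla\bu)+\rho\bff&\text{in }\Omega,\\
\bu=\bu_B&\text{on }\partial\Omega,\\
\int_\Omega\rho\,dx=M.
\end{cases}
\end{equation}
Here $a,M>0$ and $\bff\in L^\infty(\R\times\Omega)$. The stress is $\bS(\nabla\bu)=\mu(\nabla\bu+\nabla\bu^T)+\lambda\dv\bu\,\mathbb I$, with $\mu>0$ and $2\mu+N\lambda\ge0$. The energy is
\[
E(t)=\int_\Omega\Big(\frac12\rho|\bv|^2+\frac{a}{\gamma-1}\rho^\gamma\Big)dx .
\]
By \emph{the data} we mean $\Omega,\gamma,a,\mu,\lambda,M,\|\bff\|_\infty$ and $\|\bu_B\|_{C^2}$. We assume throughout that
\begin{equation}\label{eq:range}
N=2\text{ and }\gamma>1,\qquad\text{or}\qquad N=3\text{ and }\gamma>3 .
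\end{equation}

\subsection{The main result}
Weak solutions are understood in the sense of Definition~\ref{def:weak}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}, and let $\bu_B$ and $\bff$ be $T$-periodic. Then \eqref{eq:NS} has a $T$-periodic weak solution. It satisfies
\[
\esssup_tE(t)+\frac1T\int_0^T\!\!\int_\Omega|\nabla\bu|^2\,dx\,dt\le C,
\]
where $C$ depends only on the data, and not on $T$. If $\bu_B$ and $\bff$ are independent of time, the solution can be chosen independent of time.
\end{theorem}

The underlying estimate does not need periodicity.

\begin{theorem}\label{thm:abs}
Let $\gamma>N$. There are constants $R$ and $C$, depending only on the data, with the following property. Every weak solution on $(0,\infty)$ with $\operatorname{ess\,lim\,sup}_{t\to0}E(t)\le E_0$ satisfies
\[
E(t)\le R\qquad\text{for a.e. }t\ge C(1+E_0)^{1/2}.
\]
For $N=2$ and $1<\gamma\le2$ the same holds for every weak solution with $\rho\in L^\infty_{\rm loc}(0,\infty;L^q(\Omega))$ for some $q>2$. The constants do not depend on $q$ or on this norm.
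\end{theorem}

\begin{remark}[On the range of $\gamma$]
In two dimensions Theorem~\ref{thm:main} covers every isentropic law. In three dimensions it covers the Tait law for liquids ($\gamma\approx7$), but not gases. The case $N=3$, $\gamma\le3$ remains open, as does that of permeable walls.
\end{remark}

\begin{remark}[Key novelty]
The new ingredient is Proposition~\ref{prop:layer}. Hopf's layer has one thickness, fixed by the data. Ours has a thickness that depends on the point, on the time and on the solution.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} explains the estimate formally, defines weak solutions and proves two bounds on the pressure. In Section~\ref{sec:proof} we construct the layer and derive the key estimate, which gives Theorem~\ref{thm:abs}. We then build periodic solutions of a regularized system and pass to the limit. Standard tools are collected in the Appendix.

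\section{Preliminary}\label{sec:prelim}

\subsection{Formal a-priori estimates}
This subsection is only a guide to the proof. Let $\cE$ be the supremum of the energy on a time interval of unit length, and let $D=\iint|\nabla\bv|^2$. Write $\partial$ for any derivative in $(t,x)$. Testing with $\bu-\bU$, where $\bU$ is any solenoidal extension of $\bu_B$, bounds the work of the wall by a small multiple of $D$ plus
\begin{equation}\label{eq:cost}
\iint|\partial\bU|^2+\iint\rho(1+|\bv|^2)|\partial\bU| .
\end{equation}
A second test function shows that $D\gtrsim\cE^{1-\kappa}$, with a small $\kappa>0$, as long as the energy stays large. So it suffices to make \eqref{eq:cost} of order $\cE^\alpha$ with $\alpha<1-\kappa$.

For a layer of constant thickness $r$, the first term is $1/r$. The natural bound for the second is $r^{1-N/\gamma}\cE^{1/\gamma}D$. This is of no use unless $\gamma>N+1$.

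Instead we choose $r$ locally, so that the dissipation in a space-time cylinder of size $r$ at the wall is about $Lr^{N-1}$. The first term in \eqref{eq:cost} is then about $D/L$. In such a cylinder $\bv$ is of order one, up to powers of $L$. So the second term behaves like the integral of $\rho$ over the wall. The integral of the pressure over the wall is of order $\cE$, hence that of $\rho$ is of order $\cE^{1/\gamma}$. A suitable power $L=\cE^\sigma$ makes both terms sublinear.

\subsection{The definition of weak solutions}
We treat \eqref{eq:NS} together with a regularization. Put
\[
\bar\rho=M/|\Omega|,\qquad\beta=\gamma+4,\qquad\Lambda=1+\|\nabla\bV\|_\infty .
\]
For $\delta\in[0,1]$ and a constant $\nu\in[0,\Lambda]$ let
\[
p=a\rho^\gamma+\delta\rho^\beta,\qquad P=\frac{a\rho^\gamma}{\gamma-1}+\frac{\delta\rho^\beta}{\beta-1},\qquad
\bg=\rho\bff-\nu\rho\bv+\delta(\bar\rho\bV-\rho\bu),
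\]
and $E=\int_\Omega(\frac12\rho|\bv|^2+P)$. System \eqref{eq:NS} is the case $\delta=\nu=0$.

\begin{definition}\label{def:weak}
A pair $(\rho,\bu)$ is a \emph{weak solution with parameters $(\delta,\nu)$} on an open interval $I$ if the following hold.
\begin{enumerate}
\item $\rho\ge0$, $\int_\Omega\rho=M$, $\bv\in L^2_{\rm loc}(I;W^{1,2}_0(\Omega))$ and $E\in L^\infty_{\rm loc}(I)$.
\item With $\rho$ extended by zero,
\begin{equation}\label{eq:ren}
\partial_tb(\rho)+\dv(b(\rho)\bu)+(\rho b'(\rho)-b(\rho))\dv\bu=\delta b'(\rho)(\bar\rho1_\Omega-\rho)\quad\text{in }\mathcal D'(I\times\R^N).
\end{equation}
This is required for $b(z)=z$, and for all $b\in C^1[0,\infty)$ with $b(0)=0$ and $b'$ compactly supported.
\item For all $\varphi\in C_c^\infty(I\times\Omega)^N$,
\begin{equation}\label{eq:mom}
\iint\rho\bu\cdot\partial_t\varphi+\rho\bu\otimes\bu:\nabla\varphi+p\dv\varphi=\iint\bS(\nabla\bu):\nabla\varphi-\bg\cdot\varphi .
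\end{equation}
\item In $\mathcal D'(I)$,
\begin{equation}\label{eq:EI}
E'+\int_\Omega\bS(\nabla\bu):\nabla\bv\le\int_\Omega\rho(\bff-\partial_t\bV-\bu\cdot\nabla\bV)\cdot\bv .
\end{equation}
\end{enumerate}
\end{definition}

By cut-off, mollification and dominated convergence, \eqref{eq:mom} extends to Lipschitz fields that vanish on $\partial\Omega$ and have compact support in time.

The symbol $\lesssim$ hides constants that depend only on the data and on fixed cut-off functions. They never depend on $\delta$, $\nu$ or the solution. Since $\int\bS(\nabla\bv):\nabla\bv\ge\mu\|\nabla\bv\|_2^2$, inequality \eqref{eq:EI} gives
\begin{equation}\label{eq:gron}
E'+\frac\mu2\|\nabla\bv\|_2^2\lesssim1+E .
\end{equation}

From here to the end of Subsection~\ref{ssec:3d} we consider a weak solution on $I=(0,4)$ and a number $\cE\ge2$ with
\begin{equation}\label{eq:cE}
\esssup_IE+\int_I\|\nabla\bv\|_2^2\,dt\le\cE .
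\end{equation}
Then $\|\rho\bu\|_1+\|\bg\|_1\lesssim\cE^{1/2}$ for a.e.\ $t$. With primes denoting conjugate exponents, we fix
\[
\begin{array}{lllll}
N=2:&\sigma=\dfrac1{13\gamma'},&\dfrac1{s'}=\dfrac\sigma{\gamma'},&\kappa=\dfrac\sigma\gamma,&\alpha=1-\sigma,\\[3mm]
N=3:&\sigma=\dfrac27,&s=2,&\kappa=\dfrac14,&\alpha=\dfrac8{11},
\end{array}
\]
and $m=3s'$, $L=\cE^\sigma$. Interpolating between the mass and the energy, we have in both cases
\begin{equation}\label{eq:exp}
\|\rho\|_s\lesssim\cE^\kappa,\qquad\tfrac12\le\alpha<1-\kappa,\qquad m>N,\qquad W^{1,2}(\Omega)\subset L^m(\Omega).
\end{equation}

\subsection{Estimates on the pressure}

\begin{lemma}\label{lem:wall}
For $0<r\le d_0/2$,
\[
\int_{1/2}^{7/2}\!\!\int_{\{d<r\}}p\lesssim r\cE+(r\cE)^{1/2}.
\]
\end{lemma}

\begin{proof}
Use $\varphi=\psi(t)\min\{d/r,1\}\zeta\nabla d$ in \eqref{eq:mom}, where $0\le\psi\in C_c^\infty(I)$ equals $1$ on $[\frac12,\frac72]$. Then
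\[
\nabla\varphi=\psi r^{-1}1_{\{d<r\}}\nabla d\otimes\nabla d+O(1).
\]
The first summand contributes $r^{-1}\iint_{\{d<r\}}\psi\,(p+\rho(\bu\cdot\nabla d)^2)$ to the left-hand side. The viscous term is $\lesssim(\cE/r)^{1/2}$. All other terms are $\lesssim\cE$.
\end{proof}

\begin{lemma}\label{lem:int}
Let $\psi\in C_c^\infty(I)$ and $\xi\in C_c^\infty(\Omega)$ be nonnegative, and let $h\ge1$. Then
\[
\iint_{\{\rho\ge2h\}}\psi\xi p\le C(\psi,\xi)\,h^{-1/m}\Big(\cE+\cE^\kappa\int_I\psi\|\nabla\bv\|_2^2\,dt\Big).
\]
\end{lemma}

\begin{proof}
Take a nondecreasing $C^1$ function $b$ with $b=0$ on $[0,h]$, $b=1$ on $[2h,\infty)$ and $b'\le2/h$. The functions $b(\rho)$, $\tilde b=\rho b'(\rho)-b(\rho)$ and $\hat b=\delta b'(\rho)(\bar\rho-\rho)$ are bounded and supported in $\{\rho\ge h\}$. So their $L^m$ norms are $\lesssim h^{-1/m}$.

Let $\mathcal A=\nabla\Delta^{-1}$ on $\R^N$, and use $\varphi=\psi\xi\,\mathcal Ab(\rho)$ in \eqref{eq:mom}. By \eqref{eq:ren},
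\[
\partial_t\mathcal Ab(\rho)=-\mathcal A\dv(b(\rho)\bu)-\mathcal A(\tilde b\dv\bu)+\mathcal A\hat b .
\]
This test function is justified by first mollifying $b(\rho)$ in $x$. The pressure term then converges by dominated convergence, and the other terms by the bounds that follow.

The Calder\'on--Zygmund and Sobolev inequalities give, on $\Omega$,
\begin{gather*}
\|\mathcal Ab(\rho)\|_\infty+\|\nabla\mathcal Ab(\rho)\|_m+\|\mathcal A\hat b\|_\infty\lesssim h^{-1/m},\\
\|\mathcal A\dv(b(\rho)\bu)\|_{m/2}+\|\mathcal A(\tilde b\dv\bu)\|_{m/2}\lesssim h^{-1/m}\|\bu\|_{W^{1,2}} .
\end{gather*}
The pressure produces $\iint\psi\xi\,p\,b(\rho)$. Since $1/s+3/m=1$, the three terms that are quadratic in $\bu$ and contain no derivative of $\xi$ are
\[
\lesssim h^{-1/m}\int\psi\|\rho\|_s\|\bu\|_{W^{1,2}}^2\,dt .
\]
All remaining terms are $\lesssim h^{-1/m}\cE$. Now use \eqref{eq:exp}.
\end{proof}

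These lemmas bound the mean energy by the dissipation. Fix $0\le\psi_0\in C_c^\infty(1,2)$ with $\int\psi_0=1$. We claim that for each $\vartheta>0$,
\begin{equation}\label{eq:obs}
\int\psi_0E\,dt\le\vartheta\cE+C_\vartheta\,\cE^\kappa\Big(1+\int_1^2\|\nabla\bv\|_2^2\,dt\Big).
\end{equation}
Indeed, $\int\rho|\bv|^2\lesssim\cE^\kappa\|\nabla\bv\|_2^2$ by \eqref{eq:exp}. For $P\lesssim p$, first choose $r$ small in Lemma~\ref{lem:wall}. Then take $\xi=1$ on $\{d\ge r\}$ and $h$ large in Lemma~\ref{lem:int}. On $\{\rho<2h\}$ the pressure is bounded.

\section{Proof of the main result}\label{sec:proof}

\subsection{The adapted layer}

\begin{proposition}\label{prop:layer}
Assume \eqref{eq:cE}. If $N=2$, assume also that $\rho\in L^\infty(I;L^q(\Omega))$ for some $q>2$. Then there are functions $G\in C^2$ and $W\ge0$ on $[1,3]\times\overline\Omega$ such that $G=1$ near $\partial\Omega$, $G=0$ for $d\ge r_0$,
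\begin{equation}\label{eq:GW}
|G|+d|\partial G|\lesssim1,\qquad|G|+|\partial G|+d|\partial^2G|\lesssim W,
\end{equation}
and
\begin{equation}\label{eq:W}
\int_1^3\!\!\int_\Omega W^2+\rho(1+|\bv|^2)W\lesssim\cE^\alpha .
\end{equation}
The constants do not depend on $q$ or on the $L^q$ norm of $\rho$.
\end{proposition}

We use the following notation in the proof. For $z=(t,x)\in\Sigma:=[0,4]\times\partial\Omega$, let $B(z,r)$ be the Euclidean ball intersected with $\Sigma$, and let
\[
Q(z,r)=\big((t-r,t+r)\times B_r(x)\big)\cap(I\times\Omega),\qquad D(Q)=\iint_Q|\nabla\bv|^2 .
\]
Fix a smooth $\eta:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and is supported in $[0,1)$.

Extend $\bv$ by zero. It then vanishes on a fixed fraction of every ball $B_r(x)$ with $x\in\partial\Omega$ and $r\le4r_0$. By the H\"older and Sobolev--Poincar\'e inequalities, for $q>1$ with $q\ge N/2$ and any $\varrho\ge0$,
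\begin{equation}\label{eq:SP}
\int_{B_r(x)}\varrho|\bv|^2\le C_q\,r^{2-N/q}\|\varrho\|_{L^q(B_r(x))}\int_{B_r(x)}|\nabla\bv|^2 .
\end{equation}

\subsection{The layer in two dimensions}

\emph{Step 1: the thickness.} Let $\mathfrak m$ be the image on $\Sigma$ of the measure $|\nabla\bv|^2dx\,dt$ on $I\times\{d<d_0\}$ under $(t,x)\mapsto(t,\pi x)$. Let $\ell_*\in(0,r_0)$; it will be chosen in Step 2. By the Arzel\`a--Ascoli theorem, the functional
\[
J(\ell)=L\int_\Sigma\frac{dz}{\ell}+\int_\Sigma\ell^\sigma\,d\mathfrak m
\]
has a minimizer $\ell$ among the $\frac1{100}$-Lipschitz functions $\Sigma\to[\ell_*,r_0]$. Comparison with the constant $r_0$ gives
\begin{equation}\label{eq:ell1}
\int_\Sigma\frac{dz}\ell\lesssim1+\frac\cE L\lesssim\cE^{1-\sigma}.
\end{equation}

Suppose that $r:=\ell(z_0)\ge2\ell_*$. Then $\tilde\ell=\min\{\ell,\frac r2+\frac1{100}|z-z_0|\}$ is a competitor. On $B(z_0,9r)$ we have $\ell\ge0.9r$ and $\tilde\ell\le0.6r$. So passing to $\tilde\ell$ lowers the second term of $J$ by at least $c\,r^\sigma\mathfrak m(B(z_0,9r))$.

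Moreover $\ell-\tilde\ell\le r/2$ everywhere. Since $\Sigma$ is two-dimensional, the first term rises by at most
\[
L\int_\Sigma\frac{r/2}{(\frac r2+\frac1{100}|z-z_0|)^2}\,dz\lesssim Lr\log\frac1r .
\]
Minimality therefore yields
\begin{equation}\label{eq:ell2}
\mathfrak m\big(B(z_0,9\ell(z_0))\big)\lesssim\cE^\sigma\ell(z_0)^{1-2\sigma}\qquad\text{whenever }\ell(z_0)\ge2\ell_* .
\end{equation}

We extend $\ell$ to $\{d<d_0\}$ by $\ell(t,x)=\ell(t,\pi x)$. By Vitali's lemma there are finitely many $z_i\in\Sigma$, with $\ell_i=\ell(z_i)$, such that the balls $B(z_i,\ell_i)$ cover $\Sigma$ and the balls $B(z_i,\ell_i/5)$ are disjoint. The cylinder $Q_i=Q(z_i,4\ell_i)$ projects into $B(z_i,9\ell_i)$. Hence $\ell$ is comparable to $\ell_i$ on $Q_i$, and the $Q_i$ have bounded overlap. The cylinders $Q(z_i,3\ell_i)$ cover $\{d<\ell\}$.

Let $(\phi_i)$ be a partition of unity on $\Sigma$ subordinate to the balls $B(z_i,2\ell_i)$, with $|\partial^j\phi_i|\lesssim\ell_i^{-j}$ for $j\le2$. Define
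\[
G=\sum_i\phi_i(t,\pi x)\,\eta(4d/\ell_i),\qquad W=\ell^{-1}1_{\{d<\ell/2\}} .
\]
Then \eqref{eq:GW} holds, and $\iint W^2\lesssim\cE^\alpha$ by \eqref{eq:ell1}.

To bound the convective term, take $\psi\in C_c^\infty(I)$ with $0\le\psi\le1$ and $\psi=1$ on $[1,3]$. Put
\[
\chi=\psi(t)\Big(1-\frac d\ell\Big)_+,\qquad k=2\gamma',\qquad
X=\iint\frac{\chi^k}\ell\rho(1+|\bv|^2),\qquad\Pi=\iint\frac{\chi^k}\ell\,p .
\]
Both integrals are finite because $\ell\ge\ell_*$. Since $\chi\ge\frac12$ where $W\ne0$ and $t\in[1,3]$, it suffices to prove $X\lesssim\cE^\alpha$.

\emph{Step 2: $X$ in terms of $\Pi$.} Fix $i$ and write $r=\ell_i$. Let $\Theta=\chi\omega$, where $0\le\omega\le1$ equals $1$ on $Q(z_i,3r)$, vanishes outside $Q_i$, and satisfies $|\partial\omega|\lesssim1/r$. Then $|\partial\Theta|\lesssim1/r$. Set
\[
Y=\esssup_t\int_\Omega\rho\Theta^k,\qquad H_i=\iint\rho\Theta^{k-2},\qquad X_i=\iint\rho\Theta^k|\bv|^2 .
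\]
Testing the continuity equation with $\Theta^k$ gives
\[
rY\lesssim\iint\rho\Theta^{k-1}(1+|\bv|)+r^4\lesssim H_i+(H_iX_i)^{1/2}+r^4 .
\]

Suppose first that $r\ge2\ell_*$. Interpolation gives $\|\rho\Theta^k\|_s\lesssim Y^{1-\sigma}\cE^{\sigma/\gamma}$, and $2-2/s=2\sigma-2\sigma/\gamma$. So \eqref{eq:SP} and \eqref{eq:ell2} imply
\[
X_i\lesssim Y^{1-\sigma}r^{2\sigma}\Big(\frac{\cE}{r^2}\Big)^{\sigma/\gamma}D(Q_i)\lesssim\Gamma\,r\,(Y+r^2),\qquad\Gamma:=\cE^{2\sigma}r^{-4\sigma}\ge1 .
\]
Inserting the bound on $rY$ and using Young's inequality, we find
\[
X_i\lesssim\Gamma^2(H_i+r^3).
\]

For the indices with $\ell_i<2\ell_*$ we use \eqref{eq:SP} with the exponent $q>2$. Their total contribution to $\sum X_i/\ell_i$ is at most $C_q\ell_*^{1-2/q}\|\rho\|_{L^\infty L^q}\,\cE$. We choose $\ell_*$ so that this is at most $1$. No other constant depends on $\ell_*$.

Summing over $i$ gives
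\[
X\lesssim\sum_i\frac{H_i+X_i}{\ell_i}\lesssim1+\cE^{4\sigma}\Big(\iint\frac{\rho\chi^{k-2}}{\ell^{1+8\sigma}}+\int_\Sigma\ell^{-8\sigma}dz\Big).
\]
We have $(k-2)\gamma=k$ and $8\sigma\gamma'\le1$. By H\"older's inequality, Jensen's inequality and \eqref{eq:ell1}, the bracket is
\[
\lesssim(1+\Pi)^{1/\gamma}\Big(\int_\Sigma\ell^{-8\sigma\gamma'}dz\Big)^{1/\gamma'}\lesssim(1+\Pi)^{1/\gamma}\cE^{8\sigma}.
\]
Therefore
\begin{equation}\label{eq:XPi}
X\lesssim\cE^{12\sigma}(1+\Pi)^{1/\gamma}.
\end{equation}

\emph{Step 3: $\Pi$ in terms of $X$.} In \eqref{eq:mom} we use the Lipschitz field
\[
\varphi=\psi^k\Big(1-\Big(1-\frac d\ell\Big)_+^{k+1}\Big)\zeta\nabla d ,
\]
which vanishes on $\partial\Omega$. Since $\ell$ is constant along normal lines,
\[
\dv\varphi=(k+1)\frac{\chi^k}\ell+O(1),\qquad|\partial\varphi|\lesssim1+\frac{\chi^k}\ell .
\]
The inertial terms are $\lesssim\cE+X$. The viscous term is $\lesssim\cE^{1/2}(1+\int_\Sigma\ell^{-1})^{1/2}\lesssim\cE$. Hence $\Pi\lesssim\cE+X$.

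Since $12\sigma+1/\gamma=1-\sigma$, inequality \eqref{eq:XPi} becomes $X\lesssim(\cE+X)^{1-\sigma}$. As $X$ is finite, $X\lesssim\cE^{1-\sigma}=\cE^\alpha$. This proves Proposition~\ref{prop:layer} for $N=2$. \qed

\subsection{The layer in three dimensions}\label{ssec:3d}
The comparison in Step 1 used that $\Sigma$ is two-dimensional. We replace it by a stopping-time construction.

\emph{Step 1: the thickness.} Let $r_j=2^{-j}r_0$, and let $K\ge1$ be the first index with
\begin{equation}\label{eq:K}
r_K^{1-3/\gamma}\cE^{1+1/\gamma}\le1 .
\end{equation}
Since $\gamma>3$, we have $K\lesssim\log\cE$.

For $0\le j\le K$, take a partition of unity $(\phi_{j,i})_i$ on $[1,3]\times\partial\Omega$ subordinate to balls $B(z_{j,i},r_j)$ centred in this set. We require $|\partial^l\phi_{j,i}|\lesssim r_j^{-l}$ for $l\le2$. We also require that, for each $j$, the cylinders $Q_{j,i}=Q(z_{j,i},4r_j)$ have bounded overlap.

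Call $(j,i)$ \emph{bad} if $j<K$ and $D(Q_{j,i})>Lr_j^2$, and \emph{good} otherwise. There are $\lesssim\cE/(Lr_j^2)$ bad indices at level $j$. Put
\[
\theta_j=\sum_{i:\,(j,i)\text{ bad}}\phi_{j,i},\qquad a_j=\theta_0\cdots\theta_{j-1}(1-\theta_j),\qquad G=\sum_{j=0}^Ka_j(t,\pi x)\,\eta(d/r_j).
\]
Since $\theta_K=0$, we have $\sum a_j=1$, so $G=1$ near $\partial\Omega$. Since the $r_j$ are geometric, $|\partial^la_j|\lesssim r_j^{-l}$ for $l\le2$.

Let $\mathcal I_j$ be the set of $i$ such that $(j,i)$ is good and, if $j\ge1$, its ball meets a bad ball of level $j-1$. These balls cover the support of $a_j$. Their number $n_j$ satisfies
\begin{equation}\label{eq:nj}
n_jr_j^3\lesssim\min\{1,r_j\cE/L\}.
\end{equation}
Thus \eqref{eq:GW} holds with
\[
W=\sum_{j=0}^K\sum_{i\in\mathcal I_j}r_j^{-1}1_{Q(z_{j,i},3r_j)} .
\]
At each point this sum is comparable to its largest term. Hence
\[
\iint W^2\lesssim\sum_jn_jr_j^2\lesssim K\cE/L\lesssim\cE^{5/7}\log\cE .
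\]

\emph{Step 2: one cylinder.} Fix $j$ and $i\in\mathcal I_j$. Write $r=r_j$, $Q=Q_{j,i}$, $Q'=Q(z_{j,i},3r)$ and
\[
\varrho_i^\gamma=r^{-4}\iint_Q(1+\rho)^\gamma .
\]
H\"older's inequality gives $\iint_{Q'}\rho\lesssim\varrho_ir^4$.

Now let $j<K$, so that $D(Q)\le Lr^2$. Since $\rho\in L^\infty L^3$, equation \eqref{eq:ren} extends by truncation to $b(z)=z^{3/2}$. We test it with a cut-off between $Q'$ and $Q$. On the time slices of $Q'$ this gives
\begin{align*}
\esssup_t\int\rho^{3/2}&\lesssim\iint_Q(1+\rho)^{3/2}\Big(\frac{1+|\bv|}r+|\nabla\bv|\Big)\\
&\lesssim\varrho_i^{3/2}r^2\big(r+D(Q)^{1/2}\big)\lesssim\varrho_i^{3/2}r^3L^{1/2}.
\end{align*}
The second inequality uses Cauchy--Schwarz, Poincar\'e's inequality and $\gamma\ge3$. By \eqref{eq:SP} with $q=3/2$,
\begin{equation}\label{eq:cyl}
\frac1r\iint_{Q'}\rho(1+|\bv|^2)\lesssim L^{4/3}\varrho_ir^3 .
\end{equation}

\emph{Step 3: summation.} The cylinders $Q_{j,i}$ lie in $[\frac12,\frac72]\times\{d<4r_j\}$. By H\"older's inequality, Lemma~\ref{lem:wall} and \eqref{eq:nj}, for every $j\le K$,
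\[
\sum_{i\in\mathcal I_j}\varrho_ir_j^3\lesssim\Big(\cE+(\cE/r_j)^{1/2}\Big)^{1/\gamma}\min\{1,r_j\cE\}^{1-1/\gamma}\lesssim\cE^{1/\gamma}.
\]
For $r_j\cE\le1$ the last step uses $1-\frac3{2\gamma}>0$.

This bound and \eqref{eq:cyl} control the levels $j<K$, as well as the term without $|\bv|^2$ at level $K$. The remaining term at level $K$ is $\lesssim1$, by \eqref{eq:SP} with $q=\gamma$ and \eqref{eq:K}. Altogether,
\[
\int_1^3\!\!\int_\Omega\rho(1+|\bv|^2)W\lesssim KL^{4/3}\cE^{1/\gamma}\lesssim\cE^{5/7}\log\cE .
\]
Since $\frac57<\frac8{11}$, this proves Proposition~\ref{prop:layer} for $N=3$. \qed

\subsection{The key estimate}

\begin{proposition}\label{prop:key}
There is $R\ge2$, depending only on the data, with the following property. Let $(\rho,\bu)$ be a weak solution on $(0,4)$ with any parameters $(\delta,\nu)$. If $N=2$, assume that $\rho\in L^\infty L^q$ for some $q>2$. If $A\ge R$ and $E\le A$ a.e.\ in $(0,2)$, then
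\[
E\le A-A^\alpha\quad\text{a.e. in }(2,3).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:gron}, condition \eqref{eq:cE} holds with $\cE=C_1A$, where $C_1$ depends only on the data. Take $G$ and $W$ from Proposition~\ref{prop:layer}, and set
\[
\bU=\dv(G\Psi),\qquad\bZ=\bU-\bV .
\]
By \eqref{eq:GW}, $|\bU|\lesssim1$ and $|\partial\bU|\lesssim W$. The field $\bZ$ is Lipschitz and solenoidal, and it vanishes near $\partial\Omega$. So \eqref{eq:mom} gives, in $\mathcal D'(1,3)$,
\[
\frac d{dt}\int\rho\bu\cdot\bZ=\int\rho\bu\cdot(\partial_t\bZ+\bu\cdot\nabla\bZ)-\bS(\nabla\bu):\nabla\bZ+\bg\cdot\bZ .
\]
Subtract this from \eqref{eq:EI}. The two terms $\int\rho(\bv\cdot\nabla\bV)\cdot\bv$ cancel, and Young's inequality leaves
\[
\frac d{dt}\Big(E-\int\rho\bu\cdot\bZ\Big)+\frac\mu2\|\nabla\bv\|_2^2\lesssim\cE^{1/2}+\int W^2+\rho(1+|\bv|^2)W .
\]
We have $|\int\rho\bu\cdot\bZ|\lesssim\cE^{1/2}$. By \eqref{eq:W}, for a.e.\ $1<t_1<t<3$,
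\begin{equation}\label{eq:improved}
E(t)+\frac\mu2\int_{t_1}^t\|\nabla\bv\|_2^2\le E(t_1)+CA^\alpha .
\end{equation}

Suppose that $E(t)>A-A^\alpha$ on a subset of $(2,3)$ of positive measure. Letting $t_1\downarrow1$ in \eqref{eq:improved} gives $\int_1^2\|\nabla\bv\|_2^2\lesssim A^\alpha$. Next, average \eqref{eq:improved} against $\psi_0(t_1)$ and apply \eqref{eq:obs} with $\vartheta=1/(2C_1)$. We obtain
\[
A-A^\alpha\le\int\psi_0E\,dt+CA^\alpha\le\frac A2+CA^{\alpha+\kappa}.
\]
Since $\alpha+\kappa<1$, this is impossible once $A$ exceeds a constant $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
By \eqref{eq:gron}, $E\le A_0:=R+C(1+E_0)$ on $(0,2)$. Define $A_{j+1}=\max\{R,A_j-A_j^\alpha\}$.

Suppose that $E\le A_j$ on $(2j,2j+2)$. Proposition~\ref{prop:key} gives $E\le A_{j+1}\le A_j$ on $(2j+2,2j+3)$. Applying it again, one time unit later, gives $E\le A_{j+1}$ on $(2j+3,2j+4)$.

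By concavity, $A_j^{1-\alpha}$ drops by at least $1-\alpha$ at each step until $A_j=R$. Since $\alpha\ge\frac12$, the claim follows.
\end{proof}

For a periodic solution we may take $A=\max\{R,\esssup E\}$ and apply Proposition~\ref{prop:key} to all time shifts. This gives $\esssup E\le A-A^\alpha$, which forces $A=R$. If $\delta>0$, then $\rho\in L^\infty L^\beta$ with $\beta>2$, so the extra hypothesis for $N=2$ holds. Thus
\begin{equation}\label{eq:unif}
\esssup_tE\le R\quad\text{for every periodic weak solution with }\delta\in(0,1],\ \nu\in[0,\Lambda].
\end{equation}

\subsection{The construction of a regularized periodic solution}
From now on the data are $T$-periodic, and $\iint$ denotes the integral over $(0,T)\times\Omega$. Fix $\delta,\eps\in(0,1]$. Let $X_n\subset C_c^\infty(\Omega)^N$ be increasing finite-dimensional spaces whose union is dense in $W_0^{3,2}(\Omega)^N$. Let $\mathcal Y$ be the space of continuous $T$-periodic functions with values in $X_n$.

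Given $\bw\in\mathcal Y$, put $\bu_\bw=\bV+\bw$. Let $\rho$ be the periodic solution of
\begin{equation}\label{eq:par}
\partial_t\rho+\dv(\rho\bu_\bw)-\eps\Delta\rho=\delta(\bar\rho-\rho),\qquad\partial_{\mathbf n}\rho=0,
\end{equation}
given by Lemma~\ref{lem:par}. We choose the drag coefficient so that it acts only at high energy:
\begin{equation}\label{eq:nu}
\nu=\Lambda\min\Big\{1,\Big(\frac1T\iint\big(\tfrac12\rho|\bw|^2+P(\rho)\big)-R\Big)_+\Big\}.
\end{equation}
Let $\bv=\mathcal T\bw$ be the periodic solution in $X_n$ of the linear system
\begin{equation}\label{eq:gal}
\frac d{dt}\int\rho\bv\cdot\varphi+\int-\rho(\bu_\bw\cdot\nabla\varphi)\cdot\bv+\eps(\nabla\rho\cdot\nabla)\bv\cdot\varphi+(\delta+\nu)\rho\bv\cdot\varphi+\bS(\nabla\bv):\nabla\varphi=F(\varphi)
\end{equation}
for all $\varphi\in X_n$, where
\[
F(\varphi)=\int p(\rho)\dv\varphi-\bS(\nabla\bV):\nabla\varphi+\rho(\bff-\partial_t\bV-\bu_\bw\cdot\nabla\bV)\cdot\varphi .
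\]
Taking $\varphi=\bv$ and using \eqref{eq:par}, we get
\begin{equation}\label{eq:galen}
\frac d{dt}\int\tfrac12\rho|\bv|^2+\int\Big(\nu\rho+\frac\delta2(\rho+\bar\rho)\Big)|\bv|^2+\bS(\nabla\bv):\nabla\bv=F(\bv).
\end{equation}
So the homogeneous system has no nonzero periodic solution, and $\mathcal T$ is well defined by the Fredholm alternative. By Lemma~\ref{lem:par} and \eqref{eq:galen}, $\mathcal T$ maps bounded sets of $\mathcal Y$ to bounded sets of $W^{1,2}(0,T;X_n)$. Hence it is compact. It is continuous because both linear problems have unique solutions.

To apply Theorem~\ref{thm:schaefer}, suppose that $\bv=\tau\mathcal T\bv$ with $\tau\in(0,1]$. Then \eqref{eq:galen} holds with $\tau F$ in place of $F$ and with $\bw=\bv$. Multiplying \eqref{eq:par} by $P'(\rho)$ gives
\begin{equation}\label{eq:Pen}
\frac d{dt}\int P(\rho)+\eps\int P''(\rho)|\nabla\rho|^2+\delta\int P'(\rho)(\rho-\bar\rho)=-\int p(\rho)\dv\bv .
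\end{equation}
By convexity, $P'(\rho)(\rho-\bar\rho)\ge P(\rho)-P(\bar\rho)$. Therefore $E_\tau=\int(\frac12\rho|\bv|^2+\tau P)$ satisfies
\[
E_\tau'+\delta E_\tau+\frac\mu2\|\nabla\bv\|_2^2+\tau\eps\int P''(\rho)|\nabla\rho|^2\le C+(\Lambda-\nu)\int\rho|\bv|^2 .
\]
By \eqref{eq:nu}, either $\nu=\Lambda$ or $\iint\rho|\bv|^2\le2T(R+1)$. In both cases the right-hand side is bounded in $L^1(0,T)$. Integrating over a period bounds the mean of $E_\tau$, and then its supremum:
\begin{equation}\label{eq:deltabound}
\sup_tE_\tau+\iint|\nabla\bv|^2+\tau\eps\iint P''(\rho)|\nabla\rho|^2\le C(\delta,T).
\end{equation}
All norms on $X_n$ are equivalent. So \eqref{eq:deltabound} and the lower bound in Lemma~\ref{lem:par} give $\rho\ge c>0$, uniformly in $\tau$. Hence $\bv$ is bounded in $\mathcal Y$, and $\mathcal T$ has a fixed point.

The fixed point satisfies \eqref{eq:deltabound} with $\tau=1$. It also satisfies \eqref{eq:EI}, by \eqref{eq:galen}, \eqref{eq:Pen} and $\int P'(\rho)(\rho-\bar\rho)\ge0$.

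If the data are independent of time, uniqueness shows that $\mathcal T$ maps constant functions to constant functions. In that case we apply Theorem~\ref{thm:schaefer} in $X_n$. All functions below are then independent of time.

\subsection{The limits $n\to\infty$ and $\eps\to0$}
We pass to subsequences without relabelling, and a bar denotes a weak limit. The scheme is that of \cite{FNP}, with periodicity replacing the initial data as in \cite{FMPS,FMNP}.

\emph{The limit $n\to\infty$.} Testing \eqref{eq:par} with $\rho$ gives
\begin{equation}\label{eq:L2}
\eps\iint|\nabla\rho|^2+\delta\iint\rho(\rho-\bar\rho)=-\frac12\iint\rho^2\dv\bv .
\end{equation}
So $\eps\iint|\nabla\rho|^2\le C(\delta,T)$. By \eqref{eq:deltabound}, $\rho_n$ is bounded in $L^{5\beta/3}$ for fixed $\eps$. The Aubin--Lions lemma gives $\rho_n\to\rho$ in $L^\beta$. The limit solves \eqref{eq:par} weakly and satisfies \eqref{eq:L2}, so $\nabla\rho_n\to\nabla\rho$ in $L^2$.

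For fixed $\varphi\in\bigcup_jX_j$, the functions $\int\rho_n\bv_n\cdot\varphi$ are bounded in $W^{1,1}(0,T)$. Hence $\rho_n\bv_n\to\rho\bv$ in $L^2W^{-1,2}$, and $\rho_n\bv_n\otimes\bv_n\rightharpoonup\rho\bv\otimes\bv$ in $L^1$.

Thus \eqref{eq:gal}, \eqref{eq:nu} and \eqref{eq:EI} pass to the limit. Written for $\bu$, the momentum equation reads
\begin{equation}\label{eq:momeps}
\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla p=\dv\bS(\nabla\bu)+\bg-\eps(\nabla\rho\cdot\nabla)\bu+\eps\dv(\bV\otimes\nabla\rho).
\end{equation}

For $\vartheta\in(0,1)$ let $B(z)=(z+\vartheta)\log(z+\vartheta)$. Multiplying \eqref{eq:par} by $B'(\rho_n)$ and letting $n\to\infty$ gives
\begin{equation}\label{eq:log}
\iint\big(\rho-\vartheta\log(\rho+\vartheta)\big)\dv\bu+\delta\iint(\rho-\bar\rho)B'(\rho)\le0 .
\end{equation}

\emph{The limit $\eps\to0$.} We have $\eps\nabla\rho_\eps\to0$ in $L^2$. So the last two terms of \eqref{eq:momeps} vanish in the limit, and they do not affect the proof of Lemma~\ref{lem:wall}.

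Test \eqref{eq:momeps} with $\xi\mathcal A(1_\Omega\rho_\eps)$, as in Lemma~\ref{lem:int}. Here
\[
\partial_t\mathcal A(1_\Omega\rho_\eps)=\mathcal A\dv\big(1_\Omega(\eps\nabla\rho_\eps-\rho_\eps\bu_\eps)\big)+\delta\mathcal A\big(1_\Omega(\bar\rho-\rho_\eps)\big).
\]
Since $\beta>5$, this expression and $\rho_\eps\bu_\eps$ are bounded in $L^2L^2$, and the test function is bounded in $L^\infty W^{1,\beta}$. We obtain $\iint\xi p(\rho_\eps)\rho_\eps\le C(\xi,\delta,T)$. Together with Lemma~\ref{lem:wall}, this shows that $p(\rho_\eps)$ is equi-integrable.

The equations give
\[
\rho_\eps\to\rho\ \text{ in }C_wL^\beta,\qquad\rho_\eps\bu_\eps\to\rho\bu\ \text{ in }C_wL^{2\beta/(\beta+1)},\qquad\rho_\eps\bu_\eps\otimes\bu_\eps\rightharpoonup\rho\bu\otimes\bu\ \text{ in }L^1 .
\]
By Lemma~\ref{lem:ren}(a), the limit satisfies \eqref{eq:ren}, and it satisfies \eqref{eq:log} with equality. The function $(z-\bar\rho)B'(z)$ is convex. Subtracting the two relations and letting $\vartheta\to0$ therefore gives
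\[
\iint\overline{\rho\dv\bu}-\rho\dv\bu\le0 .
\]
On the other hand, Lemma~\ref{lem:flux} with $b_j=\rho_\eps$ and $q=\beta$ yields, for $0\le\xi\in C_c^\infty(\Omega)$,
\begin{align*}
\limsup\,\delta\iint\xi|\rho_\eps-\rho|^{\beta+1}&\le\lim\iint\xi\,(p(\rho_\eps)-p(\rho))(\rho_\eps-\rho)\\
&=(2\mu+\lambda)\iint\xi\,\big(\overline{\rho\dv\bu}-\rho\dv\bu\big).
\end{align*}
Letting $\xi\uparrow1$, we see that $\rho_\eps\to\rho$ locally in $L^{\beta+1}$. By equi-integrability, $p(\rho_\eps)$ and $P(\rho_\eps)$ converge in $L^1$.

The limit is thus a periodic weak solution with parameters $(\delta,\nu)$, and $\nu$ is given by \eqref{eq:nu} with $\bw=\bv$. Now \eqref{eq:unif} gives $E\le R$, and so $\nu=0$.

\subsection{The limit $\delta\to0$ and the proof of Theorem~\ref{thm:main}}
Let $(\rho_\delta,\bu_\delta)$ be the solutions just constructed. By \eqref{eq:unif} and \eqref{eq:gron}, they satisfy the bound of Theorem~\ref{thm:main} uniformly in $\delta$.

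Lemmas~\ref{lem:wall} and~\ref{lem:int} show that $\iint_{\{\rho_\delta\ge2h\}}p\to0$ as $h\to\infty$, uniformly in $\delta$. Hence $\rho_\delta^\gamma$ is equi-integrable and $\delta\rho_\delta^\beta\to0$ in $L^1$. Since $\gamma>N/2$, the density, the momentum and the convective term converge as in the previous limit, with $\gamma$ in place of $\beta$. It remains to prove that $\rho_\delta$ converges strongly.

Let $T_k$ be a smooth concave function with $T_k(z)=z$ for $z\le k$ and $T_k(z)=2k$ for $z\ge3k$. Put
\[
O_k=\limsup_{\delta\to0}\|T_k(\rho_\delta)-T_k(\rho)\|_{L^{\gamma+1}((0,T)\times\Omega)} .
\]
We have
\[
|T_k(z)-T_k(y)|^{\gamma+1}\le(z^\gamma-y^\gamma)(T_k(z)-T_k(y)),\qquad\overline{\rho^\gamma}\ge\rho^\gamma,\qquad\overline{T_k(\rho)}\le T_k(\rho).
\]
So Lemma~\ref{lem:flux} with $b_j=T_k(\rho_\delta)$ and $\xi\uparrow1$ gives
\begin{equation}\label{eq:osc}
aO_k^{\gamma+1}\le(2\mu+\lambda)\iint\overline{T_k(\rho)\dv\bu}-\overline{T_k(\rho)}\dv\bu .
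\end{equation}
The right-hand side is at most $CO_k$, so $\sup_kO_k<\infty$. By Lemma~\ref{lem:ren}(b), the limit satisfies \eqref{eq:ren} with $\delta=0$.

For $\vartheta>0$ define
\[
B(z)=z\int_0^z\frac{(T_k(y)-\vartheta)_+}{y^2}\,dy .
\]
This function is convex and $C^1$, and it is affine for large $z$. Hence it is admissible in \eqref{eq:ren}. It satisfies $zB'-B=(T_k-\vartheta)_+$. Moreover $\int B'(\rho_\delta)(\bar\rho-\rho_\delta)\le0$, because $B'$ is monotone and $\rho_\delta$ has mean $\bar\rho$. Integrating \eqref{eq:ren} over a period and letting $\vartheta\to0$, we find
\[
\iint T_k(\rho_\delta)\dv\bu_\delta\le0,\qquad\iint T_k(\rho)\dv\bu=0 .
\]
Therefore \eqref{eq:osc} implies
\[
O_k^{\gamma+1}\le C\iint\big(T_k(\rho)-\overline{T_k(\rho)}\big)\dv\bu\le C\big\|T_k(\rho)-\overline{T_k(\rho)}\big\|_{L^2}.
\]
The last difference is $O(k^{1-\gamma})$ in $L^1$ and bounded in $L^{\gamma+1}$. So it tends to zero in $L^2$, and $O_k\to0$. Since
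\[
\limsup_{\delta\to0}\|\rho_\delta-\rho\|_{L^1}\le C(O_k+k^{1-\gamma}),
\]
we conclude that $\rho_\delta\to\rho$ in $L^1$. By equi-integrability the convergence holds in $L^\gamma$.

Thus \eqref{eq:mom} and \eqref{eq:EI} pass to the limit, and $(\rho,\bu)$ is a periodic weak solution of \eqref{eq:NS} with the stated bound. It is steady if the data are. This proves Theorem~\ref{thm:main}. \qed

\section{Appendix}

\subsection{Schaefer's fixed point theorem}
\begin{theorem}[{\cite[Section 9.2.2]{Ev}}]\label{thm:schaefer}
Let $\mathcal T$ be a continuous compact map of a Banach space into itself. If the set of all $x$ with $x=\tau\mathcal Tx$ for some $\tau\in[0,1]$ is bounded, then $\mathcal T$ has a fixed point.
\end{theorem}

\subsection{The parabolic continuity equation}
\begin{lemma}\label{lem:par}
For $\bw\in\mathcal Y$, problem \eqref{eq:par} has a unique $T$-periodic solution. It has mass $M$ and satisfies
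\[
\rho\ge\delta\bar\rho\,T\exp\Big(-\delta T-\int_0^T\|\dv\bw\|_\infty\,dt\Big).
\]
For every $q<\infty$, its norm in $W^{1,q}L^q\cap L^qW^{2,q}$ is bounded when $\bw$ ranges over a bounded set.
\end{lemma}

\begin{proof}
Let $S(t,t')$ be the evolution operator of \eqref{eq:par} with $\delta=0$. Since $\bu_\bw\cdot\mathbf n=0$, it preserves positivity and mass, so it is a contraction in $L^1$. This gives uniqueness. The solution is
\[
\rho(t)=\delta\bar\rho\int_0^\infty e^{-\delta y}S(t,t-y)1\,dy .
\]
The lower bound follows from the comparison principle. The last assertion follows from parabolic smoothing and maximal $L^q$ regularity for the Neumann problem.
\end{proof}

\subsection{Renormalized solutions}
Here $\rho$ and $\bv$ are extended by zero, and $\bV$ is extended as a Lipschitz field. Thus $\bu\in L^2W^{1,2}_{\rm loc}(\R^N)$.

\begin{lemma}\label{lem:ren}
(a) \cite{DL} If $\rho\in L^2L^2$ satisfies \eqref{eq:ren} for $b(z)=z$, then it satisfies \eqref{eq:ren} for all admissible $b$. If $\rho\in L^\infty L^\beta$, then by truncation it also does so for $b(z)=(z+\vartheta)\log(z+\vartheta)-\vartheta\log\vartheta$.

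(b) (\cite[Lemma 4.4]{FNP}, \cite[Chapter 6]{F}) Let $\rho_j\rightharpoonup\rho$ weakly-$*$ in $L^\infty L^\gamma$ and $\bu_j\rightharpoonup\bu$ in $L^2W^{1,2}$. Suppose that for all $k$,
\[
\partial_t\overline{T_k(\rho)}+\dv\big(\overline{T_k(\rho)}\,\bu\big)+\overline{(\rho T_k'(\rho)-T_k(\rho))\dv\bu}=0 ,
\]
and that $\sup_k\limsup_j\|T_k(\rho_j)-T_k(\rho)\|_{L^{\gamma+1}}<\infty$. Then $(\rho,\bu)$ satisfies \eqref{eq:ren} with $\delta=0$.
\end{lemma}

\subsection{The effective viscous flux}
We record Lions' identity \cite{L,FNP} in a form that includes our lower-order terms. All functions are $T$-periodic.

\begin{lemma}\label{lem:flux}
Let $\gamma_1>N/2$ and $0<\frac1q<\frac1N-\frac1{2\gamma_1}$. Suppose that
\begin{align*}
\partial_t(\rho_j\bu_j)+\dv(\rho_j\bu_j\otimes\bu_j)+\nabla p_j&=\dv\bS(\nabla\bu_j)+\bg_j+\dv\mathbb K_j&&\text{in }\Omega,\\
\partial_tb_j+\dv(b_j\bu_j)&=h_j+\dv\mathbf k_j&&\text{in }\R^N,
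\end{align*}
where $b_j,h_j,\mathbf k_j$ vanish outside $\Omega$. Assume the following.
\begin{enumerate}
\item $\bu_j\rightharpoonup\bu$ in $L^2W^{1,2}$, $\rho_j\bu_j\to\rho\bu$ in $C_wL^{2\gamma_1/(\gamma_1+1)}$, and $b_j\to\bar b$ in $C_wL^q$.
\item $p_j\rightharpoonup\bar p$, $\bg_j\rightharpoonup\bar\bg$ and $\rho_j\bu_j\otimes\bu_j\rightharpoonup\rho\bu\otimes\bu$ in $L^1$.
\item $h_j\rightharpoonup\bar h$ and $\mathbb K_j,\mathbf k_j\to0$ in $L^2$. Either $\mathbf k_j=0$, or $\rho_j\bu_j$ is bounded in $L^2$.
\item Locally, $p_j$ and $b_j$ are bounded in a pair of dual Lebesgue spaces.
\end{enumerate}
Then for all $\xi\in C_c^\infty(\Omega)$,
\[
\lim_j\iint\xi\,\big(p_j-(2\mu+\lambda)\dv\bu_j\big)b_j=\iint\xi\,\big(\bar p-(2\mu+\lambda)\dv\bu\big)\bar b .
\]
\end{lemma}

\begin{proof}
Test the $j$-th momentum equation with $\xi\mathcal Ab_j$, and its limit with $\xi\mathcal A\bar b$. We have $\mathcal Ab_j\to\mathcal A\bar b$ uniformly and $\rho_j\bu_j\to\rho\bu$ in $L^2W^{-1,2}$. So all terms converge, except possibly those in the claim and
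\[
\sum_{i,l}\iint u_j^l\Big(\xi\rho_ju_j^i\,\mathcal R_{il}b_j-b_j\,\mathcal R_{il}(\xi\rho_ju_j^i)\Big),\qquad\mathcal R_{il}=\partial_i\partial_l\Delta^{-1}.
\]
The div--curl lemma \cite[Lemma 3.4]{FNP} states the following. If $f_j\rightharpoonup f$ in $L^{q_1}$ and $g_j\rightharpoonup g$ in $L^{q_2}$, with $\frac1r=\frac1{q_1}+\frac1{q_2}<1$, then $f_j\mathcal R_{il}g_j-g_j\mathcal R_{il}f_j\rightharpoonup f\mathcal R_{il}g-g\mathcal R_{il}f$ in $L^r$.

We apply it at each time, with $\frac1r=\frac1q+\frac{\gamma_1+1}{2\gamma_1}<\frac12+\frac1N$. Then $L^r(\Omega)$ embeds compactly into the dual of $W^{1,2}(\Omega)$. So the bracket converges strongly in $L^2(0,T;W^{1,2}(\Omega)^*)$, and the displayed integral converges as well.
\end{proof}

\end{document}
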